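\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage{thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\newtheorem{question}[theorem]{\bf Question}
\newenvironment{remark}[1][Remark.]{\begin{trivlist}
  \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\Rea}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\aloc}{a_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{A Korn inequality for graphs, and the $d$-dimensional algebraic
connectivity of expanders and vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
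The $d$-dimensional algebraic connectivity $a_d(G)$ measures how rigid a graph
$G$ can be made in $\Rea^d$. It never exceeds the Laplacian spectral gap $a(G)$.
We prove the reverse inequality
\[
 a_d(G)\ge \frac{a(G)}{Cd^2}
\]
for all graphs satisfying a local condition. The condition holds whenever
$a(G)\ge C(d^2+\log^*\Delta)\log\Delta$, where $\Delta$ is the maximum degree.
It also holds for every vertex-transitive graph of degree at least $Cd^2\log d$,
however small its spectral gap. For two-sided expanders the factor $1/(Cd^2)$
improves to $(1-o(1))/(2d)$, applied to the two-sided gap. For $d\ge3$, we show
that the factor $\log\Delta$ in the hypothesis is necessary.
\end{abstract}

\section{Introduction}

A \emph{$d$-dimensional framework} $(G,p)$ is a graph $G=(V,E)$ together with a
map $p:V\to\Rea^d$. Write $d_{uv}$ for the unit vector in the direction of
$p(u)-p(v)$, with $d_{uv}=0$ if the two points coincide. The \emph{stiffness
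matrix} $L(G,p)$ is the symmetric matrix of the quadratic form
\[
 x^tL(G,p)x=\sum_{uv\in E}\langle x_u-x_v,d_{uv}\rangle^2,\qquad x:V\to\Rea^d .
\]
Throughout the paper, $k=\binom{d+1}{2}$. For $|V|>d$ the kernel of $L(G,p)$ has
dimension at least $k$, and the framework is \emph{infinitesimally rigid} if the
dimension is exactly $k$. Jord\'an and Tanigawa~\cite{JT} defined the
\emph{$d$-dimensional algebraic connectivity} of $G$ as
\[
 a_d(G)=\sup\left\{\lambda_{k+1}(L(G,p)) :\ p:V\to\Rea^d\right\},
\]
where $\lambda_i$ denotes the $i$-th smallest eigenvalue. It is positive exactly
when $G$ is generically rigid in $\Rea^d$. For $d=1$ it is Fiedler's algebraic
connectivity $a(G)$, the spectral gap of the Laplacian $L$ of $G$. A family of
graphs on which $a_d$ is bounded away from zero is called a family of
\emph{$d$-rigidity expanders}.

Lew, Nevo, Peled and Raz~\cite{LNPR1} showed that $a_d(K_n)$ is of order $n/d$
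for large $n$, and that it is at least $n/(2d)$ when $2d$ divides $n$.
In~\cite{LNPR2} they constructed regular $d$-rigidity expanders of every degree
at least $2d+1$. Jung and Lew~\cite{JL} proved that
$a_d(K_{n,m})\ge c_d\min\{n,m\}$ for some $c_d>0$ whenever $K_{n,m}$ is rigid and
$n,m>d$. The general lower bounds in~\cite{LNPR2,KLM1} require a suitable
partition of the graph to be supplied. In the other direction,
\begin{equation}\label{eq:upper}
 a_d(G)\le a(G)
\end{equation}
for every graph, by Presenza, Mas, Giribet and Alvarez-Hamelin~\cite{PMGA} and,
independently, by~\cite[Thm.~1.6]{LNPR2}.

Much more is known about the qualitative question of when $a_d(G)>0$.
Vill\'anyi~\cite{Vil} proved that $d(d+1)$-connected graphs are rigid, and even
globally rigid, in $\Rea^d$. See El Saliby~\cite{ES} for vertex-transitive
graphs. Krivelevich, Lew and Michaeli~\cite{KLM2} proved that sufficiently good
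$\Delta$-regular two-sided expanders are rigid in dimension $c\Delta$. These
theorems give no lower bound on $a_d(G)$, and they leave open whether expanders
are rigidity expanders.

We show that \eqref{eq:upper} can be reversed under a local condition. Let $G$
have minimum degree $\delta\ge1$ and maximum degree $\Delta\ge2$. For
$x\in\Rea^V$, let $\bar x_u$ be the average of $x$ over the neighborhood $N(u)$,
and put
\[
 M_u(x)=\sum_{v\in N(u)}(x_v-\bar x_u)^2 .
\]
The \emph{local algebraic connectivity} $\aloc(G)$ is the largest
$\kappa\le\delta$ such that
\[
 \kappa\, M_u(x)\le x^tLx\qquad\text{for all } u\in V,\ x\in\Rea^V .
\]
Logarithms are in base $2$, and $\log^*$ is the iterated logarithm.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is an absolute constant $C$ such that, for every $d\ge2$ and every graph
$G$ with $\aloc(G)\ge C(d^2+\log^*\Delta)\log\Delta$,
\[
 \frac{a(G)}{Cd^2}\le a_d(G)\le a(G).
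\]
\end{restatable}

Every graph satisfies $\aloc(G)\ge a(G)/2$, and every vertex-transitive graph
satisfies $\aloc(G)\ge\Delta/10$ (Lemma~\ref{lem:aloc}). This gives the following.

\begin{corollary}\label{cor:main}
There is an absolute constant $C$ such that, for $d\ge2$, we have
$a(G)/(Cd^2)\le a_d(G)\le a(G)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $a(G)\ge C(d^2+\log^*\Delta)\log\Delta$;
\item[(b)] $G$ is vertex-transitive, of degree at least $Cd^2\log d$.
\end{enumerate}
\end{corollary}

Part (a) assumes nothing about regularity, girth or bipartiteness. Part (b)
assumes nothing about expansion. For instance, a family of Cayley graphs of degree
at least $Cd^2\log d$ is a family of $d$-rigidity expanders if and only if $a(G)$
is bounded away from zero on it. The term $d^2$ is needed in both hypotheses:
$K_{m,m}$ is vertex-transitive and $a(K_{m,m})=m$, but for $m\ge2$ it is not rigid
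in $\Rea^d$ unless $2m\ge\binom{d+2}{2}$ \cite{BR,Wh}.

Theorem~\ref{thm:main} follows from a discrete analogue of Korn's inequality in
elasticity. An \emph{infinitesimal motion} is a map $m(z)=f+Az$, with
$f\in\Rea^d$ and $A$ skew-symmetric. These maps form a $k$-dimensional space,
which we equip with the norm $|m|^2=|f|^2+\|A\|_F^2$.

\begin{restatable}{theorem}{kornthm}\label{thm:korn}
There is an absolute constant $C$ with the following property. Let $d\ge2$ and
$\aloc(G)\ge C(d^2+\log^*\Delta)\log\Delta$. Then there is a map $p$ from $V$ to
the unit ball of $\Rea^d$ such that every $x:V\to\Rea^d$ has infinitesimal motions
$(m_v)_{v\in V}$, depending linearly on $x$, with
\[
 \aloc(G)\sum_{v\in V}|x_v-m_v(p(v))|^2+\sum_{uv\in E}|m_u-m_v|^2
 \le Cd^2\; x^tL(G,p)x .
\]
\end{restatable}

Next, we consider graphs that are far from bipartite. Let $n=|V|$, let $Q$ be the
signless Laplacian of $G$, and let $J$ be the all-ones matrix. The
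\emph{two-sided gap} $b(G)$ is the largest $b$ such that
\[
 L\succeq b\,(I-J/n)\qquad\text{and}\qquad Q\succeq b\,(I+J/n).
\]
If $G$ is $\Delta$-regular and its non-trivial adjacency eigenvalues have absolute
value at most $\lambda$, then $b(G)\ge\Delta-\lambda$.

\begin{restatable}{theorem}{twosided}\label{thm:twosided}
For every $\eps>0$ there is $C_\eps$ such that, for every $d\ge2$ and every graph
$G$ with $b(G)\ge C_\eps(d+\log^*\Delta)\log\Delta$,
\[
 a_d(G)\ge(1-\eps)\,\frac{b(G)}{2d}.
\]
\end{restatable}

Since $b(K_n)=n-2$, this extends the bound $n/(2d)$ of~\cite{LNPR1}, with the same
constant, from complete graphs to two-sided expanders. Taking traces shows that
$a_d(G)\le n\Delta/(dn-k)$. So every sequence of regular graphs with
$\lambda=o(\Delta)$ and $d=o(\Delta/\log\Delta)$, such as Ramanujan graphs of
large degree that are not bipartite, satisfies
\[
 (1-o(1))\frac{\Delta}{2d}\le a_d(G)\le(1+o(1))\frac{\Delta}{d}.
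\]

Finally, a large spectral gap alone does not bound $a_d$ from below.

\begin{restatable}{theorem}{necessary}\label{thm:necessary}
Let $d\ge3$ and $\eps>0$.
\begin{enumerate}
\item[(a)] For every $K$ there is a bipartite graph with $a(G)\ge K$ and
$a_d(G)\le\eps$.
\item[(b)] There are $c>0$ and arbitrarily large bipartite graphs with
$a(G)\ge c\log|V|$ and $a_d(G)\le\eps\, a(G)$.
\end{enumerate}
\end{restatable}

Thus, for fixed $d\ge3$, the hypothesis of Corollary~\ref{cor:main}(a) is optimal
up to a factor of order $\log^*\Delta$.

The lower bounds start from a blow-up of $G$, in which every vertex is spread over
the same finite set of points. Blow-ups were used to study $a_d$
in~\cite{JT,LNPR1,JL}, and random vertex partitions were used to prove rigidity
in~\cite{KLM1,KLM2}. We then choose one point for each vertex, while keeping most
of the stiffness. The choices are made with Kathuria's recent higher-rank
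version~\cite{Kat} of the Marcus--Spielman--Srivastava theorem~\cite{MSS}. It does
not apply directly, because the contribution of a vertex is not small and it
depends on the choices of its neighbors. We overcome the first obstacle by passing
to Schur complements, which is where $\aloc$ enters. We overcome the second by
showing that $G$ is spectrally close to a spanning subgraph of bounded chromatic
number.

\textbf{Outline}: Section~\ref{sec:prelim} estimates $\aloc$ and derives a
selection lemma from Kathuria's theorem. Section~\ref{sec:color} constructs the
subgraph of bounded chromatic number. Section~\ref{sec:states} introduces
frameworks in which only some vertices have been placed. These are used in
Section~\ref{sec:korn} to prove Theorems~\ref{thm:main} and~\ref{thm:korn}, and in
Section~\ref{sec:twosided} to prove Theorem~\ref{thm:twosided}.
Section~\ref{sec:examples} contains the proof of Theorem~\ref{thm:necessary}, and
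Section~\ref{sec:conclude} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We identify a symmetric matrix $A$ with its quadratic form $A(x)=x^tAx$. The forms
$L$, $Q$ and $M_u$ extend coordinatewise to functions with values in a Euclidean
space.

\subsection{The local algebraic connectivity}

For every vertex $u$ we have
$\sum_{v\in N(u)}(x_u\mp x_v)^2=\deg(u)(x_u\mp\bar x_u)^2+M_u(x)$. Summing over
$u$ gives
\begin{equation}\label{eq:stars}
\begin{split}
 \sum_u\deg(u)(x_u-\bar x_u)^2+\sum_uM_u(x)&=2L(x),\\
 \sum_u\deg(u)(x_u+\bar x_u)^2+\sum_uM_u(x)&=2Q(x).
\end{split}
\end{equation}
Also, $M_u(x)=\min_{c}\sum_{v\in N(u)}(x_v-c)^2$. In particular
$M_u\preceq I-J/n$, and $M_u$ can only decrease when edges are deleted.

\begin{lemma}\label{lem:aloc}
Every graph satisfies $\aloc(G)\ge a(G)/2$. If $G$ is vertex-transitive, then
$\aloc(G)\ge\Delta/10$.
\end{lemma}
\begin{proof}
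We have $L\succeq a(G)(I-J/n)\succeq a(G)M_u$. Comparing diagonal entries in the
first inequality gives $\delta\ge a(G)/2$. This proves the first claim.

Let $G$ be vertex-transitive. Choose an orthonormal eigenbasis of $L$, and let
$\psi_1,\dots,\psi_s$ be its members whose eigenvalues $\ell_1,\dots,\ell_s$ lie
in $(0,\Delta/2)$. The corresponding adjacency eigenvalues exceed $\Delta/2$, and
the squares of all adjacency eigenvalues sum to $n\Delta$. Hence $s\le4n/\Delta$.
The number $t_u=\sum_jM_u(\psi_j)/\ell_j$ is the trace of $M_u$ times a function
of $L$, so it does not depend on $u$. By \eqref{eq:stars},
\[
 t_u=\frac1n\sum_{j}\frac{1}{\ell_j}\sum_{w\in V}M_w(\psi_j)
 \le\frac{2s}{n}\le\frac8\Delta .
\]
Write $x=x^0+x'+x''$, where $x^0\in\ker L$, $x'$ is in the span of the $\psi_j$,
and $x''$ is in the span of the remaining eigenvectors. Then $M_u(x^0)=0$ and
$M_u(x'')\le|x''|^2\le2L(x'')/\Delta$. By Cauchy--Schwarz,
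$M_u(x')\le t_uL(x')\le8L(x')/\Delta$. Since $\sqrt{M_u}$ is a seminorm, a second
use of Cauchy--Schwarz gives $M_u(x)\le10(L(x')+L(x''))/\Delta=10L(x)/\Delta$.
\end{proof}

\subsection{Selecting one matrix from each list}

The deep input to our proofs is the following theorem, from a recent preprint.

\begin{theorem}[Kathuria {\cite[Thm.~1.1]{Kat}}]\label{thm:kathuria}
There is an absolute constant $C$ with the following property. Let
$A_1,\dots,A_N$ be positive semi-definite matrices of rank at most $r$, with
$\sum_iA_i=I$ and $\|A_i\|\le\eps$. Then there are signs $s_i\in\{\pm1\}$ such
that $\|\sum_is_iA_i\|\le C\sqrt{\eps\log(2r)}$.
\end{theorem}

We convert it into a selection statement by repeated halving, a standard device in
applications of~\cite{MSS} (see e.g.~\cite{NOU}).

\begin{lemma}\label{lem:select}
For every $\eta\in(0,1]$ there is $C_\eta$ with the following property. Let
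$X_{u,\alpha}$, for $u$ in a finite set $U$ and $\alpha\in[h]$, be positive
semi-definite matrices of rank at most $r$. Put
$\bar X=\sum_{u}\frac1h\sum_\alpha X_{u,\alpha}$. Suppose that, for some matrix
$R$ and some $K\ge C_\eta\log(2r)$,
\[
 \bar X\preceq R\qquad\text{and}\qquad X_{u,\alpha}\preceq R/K
 \quad\text{for all }u,\alpha .
\]
Then there is $\phi:U\to[h]$ such that
$-\eta R\preceq\sum_uX_{u,\phi(u)}-\bar X\preceq\eta R$.
\end{lemma}
\begin{proof}
We first relax the hypothesis of Theorem~\ref{thm:kathuria} to
$B:=\sum_iA_i\preceq I$. Put $\rho=\eps\log(2r)$, and let $P$ be the spectral
projection of $B$ onto the eigenvalues that are at least $\sqrt\rho$. On the range
of $P$, the matrices $B^{-1/2}PA_iPB^{-1/2}$ sum to the identity and have norm at
most $\eps/\sqrt\rho$. So there are signs for which $Y=\sum_is_iA_i$ satisfies
$\|PYP\|\le C\rho^{1/4}$. Since $-B\preceq Y\preceq B$, we can write
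$Y=B^{1/2}TB^{1/2}$ with $\|T\|\le1$, and so $\|Y(I-P)\|\le\rho^{1/4}$. Therefore
\begin{equation}\label{eq:sub}
 \Big\|\sum_is_iA_i\Big\|\le(C+2)\,(\eps\log(2r))^{1/4}.
\end{equation}

We turn to the lemma. All the $X_{u,\alpha}$ vanish on $\ker R$, so we may assume
that $R=I$. Repeat the entries of each list, as evenly as possible, until its
length is a large power of two. For a large enough power, this changes $\bar X$ by
at most $\eta/2$ in norm. We now halve the lists repeatedly. When they have length
$\ell$, let $Z_\ell$ be the sum over $u$ of the average of the list of $u$.

Suppose that $Z_\ell\preceq2I$. Split each list into pairs $(X,X')$, and apply
\eqref{eq:sub} to the matrices $(X\oplus X')/(2\ell)$. Their sum is at most $I$,
their norms are at most $1/(\ell K)$, and their ranks are at most $2r$. Keep $X$
if the sign $s$ of its pair is $+1$, and keep $X'$ otherwise. Then
\[
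 \|Z_{\ell/2}-Z_\ell\|=\frac1\ell\Big\|\sum_{\text{pairs}}s\,(X-X')\Big\|
 \le4(C+2)\left(\frac{\log(4r)}{\ell K}\right)^{1/4}.
\]
If $C_\eta$ is large, these bounds sum to at most $\eta/2$ over
$\ell=2,4,8,\dots$. Hence $Z_\ell\preceq2I$ at every step, and
$\|Z_1-\bar X\|\le\eta$.
\end{proof}

We call $R$ the \emph{reference}. By taking direct sums, the lemma gives a single
$\phi$ for several families at once, each with its own reference. In that case $r$
is the sum of their ranks.

\begin{remark}
With the dimension in place of $r$, Lemma~\ref{lem:select} follows from the matrix
Bernstein inequality~\cite{Tropp}. So, without Theorem~\ref{thm:kathuria}, our
proofs still give Theorems~\ref{thm:main}, \ref{thm:korn} and~\ref{thm:twosided}
with the factor $\log\Delta$ in their hypotheses replaced by $\log|V|$.
\end{remark}

\section{Spanning subgraphs of bounded chromatic number}\label{sec:color}

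The next proof adapts Linial's color reduction by polynomials~\cite{Lin}, in the
version of Kuhn~\cite{Kuhn} that tolerates some monochromatic edges. Here we need
the monochromatic edges to be negligible in the spectral sense.

\begin{lemma}\label{lem:color}
For every $\eps\in(0,1)$ there are $\chi_\eps$ and $C_\eps$ with the following
property. Suppose that $\aloc(G)\ge\kappa\ge C_\eps\log\Delta\log^*\Delta$. Then
$G$ has a $\chi_\eps$-colorable spanning subgraph $G'$ whose Laplacian satisfies
$L'\succeq(1-\eps)L$. If in addition $\kappa M_u\preceq Q$ for all $u$, we can
also ensure that its signless Laplacian satisfies $Q'\succeq(1-\eps)Q$.
\end{lemma}
\begin{proof}
Put $\gamma=\eps/16$ and $j_0=2\log^*\Delta$. We work in rounds. A round starts
with a spanning subgraph $H$ of $G$ and a proper coloring $c$ of $H$ with at most
$2^t$ colors. Initially $H=G$ and $t=\lceil\log(\Delta+1)\rceil$. The symbols
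$L,Q,M_u,\bar x_u$ and $\deg$ always refer to $G$.

\textbf{One round:} Let $h$ be the smallest power of two with $h\ge t^2/\gamma$.
Assign to the colors distinct polynomials $f_c$ of degree less than $t$ over
$\mathbb F_h$. Each vertex $u$ will choose $\phi(u)\in\mathbb F_h$ and receive the
new color $(\phi(u),f_{c(u)}(\phi(u)))$. For $\alpha\in\mathbb F_h$ let
\[
 N_{u,\alpha}=\{v\in N_H(u):\ f_{c(v)}(\alpha)=f_{c(u)}(\alpha)\}.
\]
Since $c$ is proper, each $v\in N_H(u)$ lies in $N_{u,\alpha}$ for fewer than $t$
values of $\alpha$. This is at most a $\tau$ fraction of all values, where
$\tau=\gamma/t+\gamma/j_0$. Consider the forms
\[
 X_{u,\alpha}(x)=\sum_{v\in N_{u,\alpha}}(x_v-\bar x_u)^2,\qquad
 Y_{u,\alpha}(x)=\sum_{v\in N_{u,\alpha}}x_v^2 ,
\]
which have rank at most $\Delta$. We have
$X_{u,\alpha}\preceq M_u\preceq L/\kappa$, and
$\bar X\preceq\tau\sum_uM_u\preceq2\tau L$ by \eqref{eq:stars}. If $D$ is the
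diagonal matrix of degrees, then $Y_{u,\alpha}\preceq D/\kappa$ and
$\bar Y\preceq\tau D$. Apply Lemma~\ref{lem:select} with $\eta=1$, with references
$2\tau L$ and $\tau D$, and with $K=\tau\kappa\ge\gamma\kappa/j_0$. We obtain
$\phi$ such that
\[
 \sum_uX_{u,\phi(u)}\preceq4\tau L,\qquad\sum_uY_{u,\phi(u)}\preceq2\tau D .
\]

Let $F$ be the set of edges of $H$ that are monochromatic in the new coloring. If
$uv\in F$, then $v\in N_{u,\phi(u)}$. So the second inequality gives
$\deg_F(v)\le2\tau\deg(v)$ for all $v$. By \eqref{eq:stars},
\[
 2\sum_{uv\in F}(x_u-x_v)^2
 \le2\sum_u\deg_F(u)(x_u-\bar x_u)^2+2\sum_uX_{u,\phi(u)}(x)
 \le16\tau L(x).
\]
We delete $F$ from $H$. This decreases the Laplacian by at most $8\tau L$, and
leaves a proper coloring with at most $2^{t'}$ colors, where $t'=2\log h$.

Under the additional assumption, we include a second copy of the family $X$, with
reference $2\tau Q$. The same computation, now with
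$x_u+x_v=(x_u+\bar x_u)+(x_v-\bar x_u)$, shows that the signless Laplacian
decreases by at most $8\tau Q$.

\textbf{Iteration:} We have $t'\le2\log(2t^2/\gamma)$. So there is $t_\eps\ge2$
such that, for $t>t_\eps$, we have $t'\le\min\{t/2,5\log t\}$ and
$5\log(5\log t)\le\log t$. We perform rounds as long as $t>t_\eps$. Two
consecutive rounds replace $t$ by at most $\log t$, so there are at most $j_0$
rounds. Since $t$ at least halves in each round, the values of $1/t$ sum to at
most $2/t_\eps\le1$. Hence the values of $8\tau$ sum to at most $16\gamma=\eps$.
The lemma follows, with $\chi_\eps=2^{t_\eps}$.
\end{proof}

\section{Partially placed frameworks}\label{sec:states}

Fix points $p_1,\dots,p_h$ in the unit ball of $\Rea^d$, with repetitions allowed.
We call the indices $\alpha,\beta\in[h]$ \emph{labels}, and define
$d_{\alpha\beta}$ from $p_\alpha,p_\beta$ as before. An infinitesimal motion $m$
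is also viewed as the function $m(\alpha)=m(p_\alpha)$ on labels. It satisfies
\begin{equation}\label{eq:motion}
 \langle m(\alpha)-m(\beta),d_{\alpha\beta}\rangle=0,\qquad
 |m(\alpha)|^2\le2|m|^2 .
\end{equation}

A \emph{state} of $G$ assigns to each vertex $v$ a probability measure $\pi_v$ on
$[h]$. Either $\pi_v$ is uniform, and $v$ is \emph{free}, or $\pi_v$ is a point
mass, and $v$ is \emph{placed}. A \emph{displacement} is a family $x=(x_v)$ with
$x_v\in L^2(\pi_v;\Rea^d)$. Its norm and \emph{energy} are given by
\[
 \|x\|^2=\sum_v\|x_v\|^2,\qquad
 \En(x)=\sum_{uv\in E}\ \Ex_{\alpha\sim\pi_u,\,\beta\sim\pi_v}
 \langle x_u(\alpha)-x_v(\beta),d_{\alpha\beta}\rangle^2 .
\]
If every vertex $v$ is placed, at the label $\phi(v)$, then $\En=L(G,p)$ for
$p(v)=p_{\phi(v)}$.

\subsection{The state in which all vertices are free}

For $g:[h]\to\Rea^d$ and independent uniform labels $\alpha,\beta$, put
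\[
 P_\pm(g)=\tfrac12\,\Ex\,\langle g(\alpha)\pm g(\beta),d_{\alpha\beta}\rangle^2 .
\]

\begin{lemma}\label{lem:free}
If all the vertices are free, then
\[
 \En(x)=\tfrac12\sum_{uv\in E}\big(P_+(x_u-x_v)+P_-(x_u+x_v)\big).
\]
That is, $\En=\frac12(L\otimes P_++Q\otimes P_-)$.
\end{lemma}
\begin{proof}
Let $\xi=\langle x_u(\alpha)-x_v(\beta),d_{\alpha\beta}\rangle$ and
$\xi'=\langle x_u(\beta)-x_v(\alpha),d_{\alpha\beta}\rangle$. By symmetry,
$\Ex\xi^2=\Ex\xi'^2$. Moreover, $P_+(x_u-x_v)=\frac12\Ex(\xi+\xi')^2$ and
$P_-(x_u+x_v)=\frac12\Ex(\xi-\xi')^2$. Their sum is $2\Ex\xi^2$.
\end{proof}

\subsection{Placing an independent set}

For a free vertex $u$ and a label $\alpha$, let
\[
 S_{u,\alpha}=\sum_{v\in N(u)}\Ex_{\beta\sim\pi_v}\,
 d_{\alpha\beta}d_{\alpha\beta}^t .
\]
Let $U$ be an independent set of free vertices, and assume that $S_{u,\alpha}$ is
positive definite for all $u\in U$ and all $\alpha$. Let $x$ be a displacement of
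the vertices outside $U$. Completing the square in $y\in\Rea^d$, we can write
\begin{equation}\label{eq:square}
 \sum_{v\in N(u)}\Ex_{\beta\sim\pi_v}\langle y-x_v(\beta),d_{\alpha\beta}\rangle^2
 =S_{u,\alpha}\big(y-y_{u,\alpha}(x)\big)+T_{u,\alpha}(x).
\end{equation}
Here $y_{u,\alpha}(x)$ is linear in $x$, and $T_{u,\alpha}$ is a positive
semi-definite form of rank at most $\Delta h$. Substituting $y=m(\alpha)$ and
using \eqref{eq:motion}, we obtain, for every infinitesimal motion $m$,
\begin{equation}\label{eq:local}
 S_{u,\alpha}\big(m(\alpha)-y_{u,\alpha}(x)\big)+T_{u,\alpha}(x)
 \le\sum_{v\in N(u)}\|x_v-m\|^2 .
\end{equation}
Let $\En_0(x)$ be the energy of the edges that do not meet $U$. If $x_U$ is a
displacement of $U$, then
\begin{equation}\label{eq:split}
 \En(x,x_U)=\En_0(x)+\sum_{u\in U}\Ex_{\alpha\sim\pi_u}
 \Big[S_{u,\alpha}\big(x_u(\alpha)-y_{u,\alpha}(x)\big)+T_{u,\alpha}(x)\Big].
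\end{equation}
Since $U$ is independent, $S_{u,\alpha}$, $y_{u,\alpha}$ and $T_{u,\alpha}$ do not
depend on the measures of the vertices of $U$. So \eqref{eq:split} holds, with the
same ingredients, both before and after these vertices are placed.

\section{The Korn inequality}\label{sec:korn}

Let $0<\kappa\le\aloc(G)$. We say that a state is \emph{$\theta$-stiff} if the
following two conditions hold.
\begin{enumerate}
\item[(i)] $S_{u,\alpha}\succeq\theta\kappa I$ for every free vertex $u$ and every
label $\alpha$.
\item[(ii)] There is a linear map from displacements $x$ to families $m=(m_v)$ of
infinitesimal motions such that
\[
 \theta\kappa\sum_v\|x_v-m_v\|^2+\theta L(m)\le\En(x),
 \qquad\text{where } L(m)=\sum_{uv\in E}|m_u-m_v|^2 .
\]
\end{enumerate}

\subsection{The initial state}

\begin{lemma}\label{lem:initial}
For $d\ge2$ there are points $p_1,\dots,p_h$ in the unit ball, with
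$d\le h\le16d^4$, for which the state with all vertices free is
$1/(128d^2)$-stiff.
\end{lemma}
\begin{proof}
Let $q$ be a power of two with $\max\{4,d\}\le q\le2d$, and fix distinct
$t_1,\dots,t_d\in\mathbb F_q$. Let $\zeta:\mathbb F_q\to\{0,1,-1\}$ take these
values with frequencies $\frac12,\frac14,\frac14$. The labels are the $q^4$
polynomials $\alpha$ of degree at most $3$ over $\mathbb F_q$, and
\[
 p_\alpha=d^{-1/2}\big(\zeta(\alpha(t_1)),\dots,\zeta(\alpha(t_d))\big).
\]
For a uniform label, the coordinates of $p_\alpha$ are $4$-wise independent and
symmetric. They have variance $\sigma=1/(2d)$ and fourth moment $2\sigma^2$. Hence,
for a symmetric matrix $B$ and $f\in\Rea^d$,
\begin{equation}\label{eq:var}
 \Var\big(p_\alpha^tBp_\alpha+2\langle f,p_\alpha\rangle\big)
 \ge\sigma^2\|B\|_F^2+4\sigma|f|^2 .
\end{equation}
Since $|p_\alpha-p_\beta|\le2$, we have
\[
 \Ex_\beta\, d_{\alpha\beta}d_{\alpha\beta}^t
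 \succeq\tfrac14\Ex_\beta(p_\alpha-p_\beta)(p_\alpha-p_\beta)^t
 \succeq\tfrac\sigma4I .
\]
As $\delta\ge\kappa$, this gives (i).

For (ii), decompose a function $g:[h]\to\Rea^d$ as
\[
 g(\alpha)=f+(A+B)p_\alpha+y(\alpha),
\]
where $A$ is skew-symmetric, $B$ is symmetric, $\Ex\,y(\alpha)=0$ and
$\Ex\,y(\alpha)p_\alpha^t=0$. Let $m(g)$ be the infinitesimal motion
$z\mapsto f+Az$. Then
\[
 \|g-m(g)\|^2=\sigma\|B\|_F^2+\|y\|^2 .
\]
Put $F_\pm=\langle g(\alpha)\pm g(\beta),p_\alpha-p_\beta\rangle$, so that
$P_\pm(g)\ge\frac18\Ex F_\pm^2$. Let
\[
 H_\pm=-\langle g(\alpha)-f,p_\beta\rangle\pm\langle g(\beta)-f,p_\alpha\rangle .
\]
The function $H_\pm$ has mean zero in each variable separately, whereas
$F_\pm-H_\pm$ is a function of $\alpha$ plus a function of $\beta$. So the two are
orthogonal. Furthermore,
\begin{align*}
 H_+&=-\langle y(\alpha),p_\beta\rangle+\langle y(\beta),p_\alpha\rangle
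      -2p_\beta^tAp_\alpha,\\
 H_-&=-\langle y(\alpha),p_\beta\rangle-\langle y(\beta),p_\alpha\rangle
      -2p_\beta^tBp_\alpha,
\end{align*}
and in each line the three terms are mutually orthogonal. Thus
\begin{equation}\label{eq:Fminus}
 \Ex F_-^2\ge\Ex H_-^2=2\sigma\|y\|^2+4\sigma^2\|B\|_F^2\ge2\sigma\|g-m(g)\|^2 .
\end{equation}
Next, $F_+-H_+=w(\alpha)-w(\beta)$, where
\[
 w(\alpha)=p_\alpha^tBp_\alpha+2\langle f,p_\alpha\rangle
 +\langle y(\alpha),p_\alpha\rangle .
\]
By \eqref{eq:var} and $|p_\alpha|\le1$, we have
$\Var w\ge\frac12\sigma^2\|B\|_F^2+2\sigma|f|^2-\|y\|^2$. Therefore
\begin{align}
 \Ex F_+^2&=2\sigma\|y\|^2+4\sigma^2\|A\|_F^2+2\Var w\notag\\
 &\ge2\sigma\|y\|^2+4\sigma^2\|A\|_F^2+\sigma\Var w\notag\\
 &\ge\sigma\|y\|^2+4\sigma^2\|A\|_F^2+\tfrac12\sigma^3\|B\|_F^2+2\sigma^2|f|^2\notag\\
 &\ge\tfrac12\sigma^2\big(\|g-m(g)\|^2+|m(g)|^2\big).\label{eq:Fplus}
\end{align}

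Given a displacement $x$, put $m_v=m(x_v)$ and $z_v=x_v-m_v$. By
Lemma~\ref{lem:free}, \eqref{eq:Fminus} and \eqref{eq:Fplus},
\begin{align*}
 \En(x)&\ge\frac{\sigma^2}{32}\sum_{uv\in E}
 \big(\|z_u-z_v\|^2+\|z_u+z_v\|^2+|m_u-m_v|^2\big)\\
 &=\frac1{128d^2}\Big(2\sum_v\deg(v)\|z_v\|^2+L(m)\Big).
\end{align*}
This gives (ii).
\end{proof}

\subsection{Preserving stiffness}

\begin{lemma}\label{lem:step}
There is an absolute constant $C$ with the following property. Suppose that
$d\le h$ and that a state is $\theta$-stiff, where
$\theta\kappa\ge C\log(\Delta h)$. Then any independent set $U$ of free vertices
can be placed so that the new state is $(\theta/100)$-stiff.
\end{lemma}
\begin{proof}
Put $\Lambda=\theta\kappa$. For a displacement $x$ of the vertices outside $U$, let
$x^*$ be its extension given by $x^*_u(\alpha)=y_{u,\alpha}(x)$ for $u\in U$. Let
$m$ be the family that (ii) assigns to $x^*$. It is linear in $x$. By
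\eqref{eq:split}, the form $R(x):=\En(x^*)$ equals $\En_0(x)+\bar T(x)$, and (ii)
reads
\begin{equation}\label{eq:old}
 \Lambda\sum_v\|x_v^*-m_v\|^2+\theta L(m)\le R(x).
\end{equation}
Let $\bar m_u$ be the average of the $m_v$ over $N(u)$. By \eqref{eq:stars} and
$\delta\ge\kappa$,
\begin{equation}\label{eq:mbar}
 \Lambda\sum_u|m_u-\bar m_u|^2\le2\theta L(m).
\end{equation}
For $u\in U$ define
\[
 W_{u,\alpha}(x)=\Lambda\,|y_{u,\alpha}(x)-\bar m_u(\alpha)|^2 ,
\]
which is a form of rank at most $d$.

We first show that the individual forms are small. Apply (i), then
\eqref{eq:local} with the motion $\bar m_u$, then \eqref{eq:motion}. Since
$M_u(m)\le L(m)/\kappa$, we obtain
\begin{align*}
 W_{u,\alpha}(x)+T_{u,\alpha}(x)&\le\sum_{v\in N(u)}\|x_v-\bar m_u\|^2\\
 &\le2\sum_{v\in N(u)}\|x_v-m_v\|^2+4M_u(m)\le\frac{4R(x)}{\Lambda}.
\end{align*}
As for the averages, we have $\bar T\preceq R$. By \eqref{eq:motion},
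\eqref{eq:old} and \eqref{eq:mbar},
\[
 \bar W(x)=\Lambda\sum_{u\in U}\|x^*_u-\bar m_u\|^2
 \le2\Lambda\sum_{u\in U}\|x_u^*-m_u\|^2+8\theta L(m)\le8R(x).
\]

A third family takes care of (i). Let $Z_{u,\alpha}$ be block diagonal, with one
$d\times d$ block for each pair $(w,\beta)$ of a free vertex $w\notin U$ and a
label $\beta$. This block is $d_{\beta\alpha}d_{\beta\alpha}^t$ if $w\in N(u)$, and
is zero otherwise. The rank of $Z_{u,\alpha}$ is at most $\Delta h$. For
$S=\bigoplus_{w,\beta}S_{w,\beta}$ we have $\bar Z\preceq S$ and
$Z_{u,\alpha}\preceq I\preceq S/\Lambda$.

Apply Lemma~\ref{lem:select} to the families $T,W,Z$, with references $R,8R,S$ and
with $\eta=1/2$, $K=\Lambda/4$, $r=3\Delta h$. Place each $u\in U$ at the label
$\phi(u)$ that it provides. The conclusion for $Z$ says that the new matrices
$S_{w,\beta}$ are at least half the old ones, so (i) holds. The conclusions for $T$
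and $W$ give
\[
 \En_0+\sum_{u\in U}T_{u,\phi(u)}\succeq R/2,\qquad
 \sum_{u\in U}W_{u,\phi(u)}\preceq12R .
\]

Let $(x,x_U)$ be a displacement of the new state, and put
$e_u=x_u-y_{u,\phi(u)}(x)\in\Rea^d$ for $u\in U$. By \eqref{eq:split}, its energy
satisfies
\[
 \En'(x,x_U)\ge\tfrac12R(x)+\Lambda\sum_{u\in U}|e_u|^2 .
\]
We assign to $(x,x_U)$ the same family $m$ as above. By \eqref{eq:motion},
\eqref{eq:old} and \eqref{eq:mbar},
\begin{align*}
 \Lambda\sum_{u\in U}|x_u-m_u(\phi(u))|^2
 &\le3\Lambda\sum_{u\in U}|e_u|^2+3\sum_{u\in U}W_{u,\phi(u)}(x)
   +6\Lambda\sum_{u\in U}|\bar m_u-m_u|^2\\
 &\le3\Lambda\sum_{u\in U}|e_u|^2+48R(x).
\end{align*}
The terms for $v\notin U$, together with $\theta L(m)$, contribute at most $R(x)$,
by \eqref{eq:old}. So in the new state
\[
 \Lambda\sum_v\|x_v-m_v\|^2+\theta L(m)
 \le3\Lambda\sum_{u\in U}|e_u|^2+49R(x)\le98\,\En'(x,x_U).
\]
This gives (ii) with $\theta/100$ in place of $\theta$.
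\end{proof}

\subsection{Proofs of the main results}

\kornthm*
\begin{proof}
By Lemma~\ref{lem:color} with $\eps=1/2$, the graph $G$ has a $\chi$-colorable
spanning subgraph $G'$ with $L'\succeq L/2$, where $\chi$ is an absolute constant.
Comparing diagonal entries shows that the minimum degree of $G'$ is at least
$\delta/2$. Since the forms $M_u$ do not increase when we pass to $G'$, it follows
that $\aloc(G')\ge\kappa:=\aloc(G)/2$.

Start with the state of $G'$ given by Lemma~\ref{lem:initial}, and place the color
classes one after another by Lemma~\ref{lem:step}. Put
$\theta=100^{-\chi}/(128d^2)$. For large $C$ we have $d\le\aloc(G)\le\Delta$, so
$\log(\Delta h)=O(\log\Delta)$. Hence, again for large $C$, the number
$\theta\kappa$ is large enough for all $\chi$ applications of
Lemma~\ref{lem:step}.

The final state is $\theta$-stiff, and its energy is $L(G',p)\preceq L(G,p)$ for a
map $p$ into the unit ball. Condition (ii) for $G'$, together with
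$L'\succeq L/2$, is the required inequality.
\end{proof}

\mainthm*
\begin{proof}
The upper bound is \eqref{eq:upper}. For the lower bound we may assume that
$a(G)>0$. Take $p$ and the linear map $x\mapsto m$ from Theorem~\ref{thm:korn}, and
let $C'$ be the constant there. The condition $\sum_vm_v=0$ defines a subspace of
codimension at most $k$. For $x$ in this subspace we have
$\sum_v|m_v|^2\le L(m)/a(G)$. Using \eqref{eq:motion} and $\aloc(G)\ge a(G)/2$, we
get
\[
 \sum_v|x_v|^2\le2\sum_v|x_v-m_v(p(v))|^2+4\sum_v|m_v|^2
 \le\frac{4C'd^2}{a(G)}\,x^tL(G,p)x .
\]
By the Courant--Fischer theorem, $\lambda_{k+1}(L(G,p))\ge a(G)/(4C'd^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:aloc}. For (b), note that
$\Delta/10\ge C(d^2+\log^*\Delta)\log\Delta$ once $\Delta$ exceeds a large enough
constant times $d^2\log d$.
\end{proof}

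\section{Two-sided expanders}\label{sec:twosided}

In this section $h=2d(k+1)$, and $p_1,\dots,p_h$ are the vertices
$\pm e_1,\dots,\pm e_d$ of the crosspolytope, each repeated $k+1$ times. The
\emph{gap} of a state is the $(k+1)$-th smallest eigenvalue of $\En$ with respect
to the norm $\|x\|$.

\begin{lemma}\label{lem:cross}
If all the vertices are free, then the gap is at least $b(G)/(2d)$.
\end{lemma}
\begin{proof}
By~\cite[Thm.~1.4]{LNPR1}, if $d\ge2$ and $p$ maps the same number of vertices of
$K_h$ to each vertex of the crosspolytope, then
$\lambda_{k+1}(L(K_h,p))=h/(2d)$. As an operator on $L^2([h];\Rea^d)$ with the
uniform measure, $P_-$ equals $L(K_h,p)/h$. So $\lambda_{k+1}(P_-)=1/(2d)$.

Let $P=(P_++P_-)/2$, so that $P(g)=\Ex\langle g(\alpha),d_{\alpha\beta}\rangle^2$.
If $p_\alpha=\pm e_i$, then
\[
 \Ex_\beta\,d_{\alpha\beta}d_{\alpha\beta}^t
 =\frac12e_ie_i^t+\frac1{2d}\sum_{j\ne i}e_je_j^t .
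\]
Hence $P\succeq I/(2d)$. The forms $P_\pm$ are positive semi-definite, so
Lemma~\ref{lem:free} gives
\begin{align*}
 \En&\succeq\frac{b(G)}2\Big((I-J/n)\otimes P_++(I+J/n)\otimes P_-\Big)\\
 &=b(G)\Big((I-J/n)\otimes P+(J/n)\otimes P_-\Big).
\end{align*}
The last operator has at most $k$ eigenvalues smaller than $b(G)/(2d)$.
\end{proof}

\begin{lemma}\label{lem:sharpstep}
For every $\eta\in(0,1/5)$ there is $C_\eta$ with the following property. If a
state has gap $\lambda\ge C_\eta\log(\Delta h)$, then any independent set $U$ of
free vertices can be placed so that the new state has gap at least
$(1-5\eta)\lambda$.
\end{lemma}
\begin{proof}
Let $u$ be a free vertex, $\alpha$ a label and $\xi\in\Rea^d$ a unit vector.
Consider the displacements that are multiples of $\xi$ at each of the $k+1$ labels
of $u$ located at $p_\alpha$, and that vanish elsewhere. They form a space of
dimension $k+1$, on which $\En(x)=S_{u,\alpha}(\xi)\|x\|^2$. Hence
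$S_{u,\alpha}\succeq\lambda I$.

From now on, $x$ is a displacement of the vertices outside $U$, and $I$ also
denotes the form $\|x\|^2$. For $0<s<\lambda$, the minimum over $y$ of the
expression \eqref{eq:square} minus $s|y|^2$ equals
$T_{u,\alpha}(x)-W^s_{u,\alpha}(x)$, where
\[
 W^s_{u,\alpha}(x)=s\,y_{u,\alpha}(x)^t\,S_{u,\alpha}(S_{u,\alpha}-sI)^{-1}\,
 y_{u,\alpha}(x).
\]
Put $\nu=(1-\eta)\lambda$ and $\nu'=(1-4\eta)\nu$. Then
$W^{\nu'}_{u,\alpha}\preceq(1-4\eta)W^\nu_{u,\alpha}$. Applying \eqref{eq:local}
with $m=0$ gives
\[
 T_{u,\alpha}\preceq I,\qquad
 W^\nu_{u,\alpha}\preceq\frac{\nu}{\lambda-\nu}I\preceq I/\eta .
\]

If a quadratic form is positive definite in one group of variables, then
minimizing over those variables does not change the number of its negative
eigenvalues. The form $\En-\nu\|\cdot\|^2$ has at most $k$ negative eigenvalues.
So, by \eqref{eq:split}, the same holds for
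\[
 F=\En_0+\bar T-\bar W^\nu-\nu I .
\]
Apply Lemma~\ref{lem:select} to the families $T$ and $W^\nu$, with references
$\bar T+\nu I$ and $\bar W^\nu+\nu I$, and with $K=\eta\nu$. We obtain $\phi$ such
that
\[
 \sum_{u\in U}T_{u,\phi(u)}\succeq(1-\eta)\bar T-\eta\nu I,\qquad
 \sum_{u\in U}W^\nu_{u,\phi(u)}\preceq(1+\eta)\bar W^\nu+\eta\nu I .
\]
Place $U$ according to $\phi$, and let $\En'$ be the new energy. Minimizing
$\En'-\nu'\|\cdot\|^2$ over the variables of $U$ leaves the form
\begin{align*}
 \En_0+\sum_{u\in U}\big(T_{u,\phi(u)}-W^{\nu'}_{u,\phi(u)}\big)-\nu'I
 &\succeq\En_0+(1-\eta)(\bar T-\bar W^\nu)-(1-2\eta)\nu I\\
 &\succeq(1-\eta)F .
\end{align*}
So this form has at most $k$ negative eigenvalues, and the new gap is at least
$\nu'\ge(1-5\eta)\lambda$.
\end{proof}

\twosided*
\begin{proof}
We may assume that $\eps\le1/2$. Write $b=b(G)$. We have $bM_u\preceq L$ and
$bM_u\preceq Q$, and the diagonal of $Q$ shows that $\delta\ge b$. So
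Lemma~\ref{lem:color} applies with $\kappa=b$. It gives a $\chi$-colorable spanning
subgraph $G'$ with $b(G')\ge(1-\eps/2)b$, where $\chi$ depends only on $\eps$.

Start with all the vertices of $G'$ free, and place the color classes in turn by
Lemma~\ref{lem:sharpstep}, with $\eta=\eps/(10\chi)$. By Lemma~\ref{lem:cross}, the
gap at every stage is at least
\[
 (1-5\eta)^\chi(1-\eps/2)\frac b{2d}\ge(1-\eps)\frac b{2d}.
\]
For large $C_\eps$ we have $d\le b\le\Delta$, so $\log(\Delta h)=O(\log\Delta)$,
and the hypothesis of Lemma~\ref{lem:sharpstep} holds at every stage. At the end
we obtain $p$ with
$\lambda_{k+1}(L(G,p))\ge\lambda_{k+1}(L(G',p))\ge(1-\eps)b/(2d)$.
\end{proof}

\section{Large spectral gap and small $a_d$}\label{sec:examples}

The obstruction is that every large point set contains nearly collinear subsets.
This goes back to Erd\H{o}s and F\"uredi~\cite{EF}. We need a positive-fraction
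form of it, in the spirit of B\'ar\'any and Valtr~\cite{BV}, and we include a short
proof.

\begin{lemma}\label{lem:collinear}
For all $d,\ell$ and $\eta\in(0,1)$ there are $\gamma>0$ and $m_0$ with the
following property. Every set of $m\ge m_0$ points in $\Rea^d$ has disjoint subsets
$P_1,\dots,P_\ell$, each of size at least $\gamma m$, such that, for some unit
vector $e$, the direction between any two points of different subsets is within
distance $\eta$ of $e$ or of $-e$.
\end{lemma}
\begin{proof}
Fix an $(\eta/2)$-net of the unit sphere, of size $N$. Choose $N'$ such that a ball
of radius $4/\eta$ can be covered by $N'$ balls of radius $1/2$. Let $P$ be a set
of $m>2N'$ points. Take a closed ball of smallest radius $\rho$ that contains at
least $m/(2N')$ of them, and let $P'$ be the set of points of $P$ in this ball.
Note that $\rho>0$.

By the minimality of $\rho$, the concentric ball of radius $4\rho/\eta$ contains at
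most $m/2$ points of $P$. So there is a set $P''$ of at least $m/(2N)$ points
outside it whose directions from the center are all within $\eta/2$ of one net
vector. Replacing the center by a point of $P'$ changes these directions by at most
$\eta/2$. Hence all directions from $P'$ to $P''$ are within $\eta$ of that net
vector.

Repeat this construction inside $P'$, for a total of $N\ell$ times. Some $\ell$ of
the resulting sets $P''$ use the same net vector, and these sets have the required
property.
\end{proof}

\necessary*
\begin{proof}
For $4\le s<m$, let $G_{m,s}$ be the following bipartite graph. One side is
$A=[m]$. The other side $B$ contains, for each $s$-subset of $A$, exactly $k+1$
vertices whose neighborhood is that subset. Note that $|B|\ge m$.

\textbf{Lower bound on $a$:} We claim that $a(G_{m,s})\ge s/2$. Since adding a
constant to $x$ does not change $L(x)$, it suffices to prove that
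$L(x)\ge\frac s2|x|^2$ whenever $\sum_{v\in A}x_v=0$. Put
\[
 X=\frac{|B|}{m}\sum_{v\in A}x_v^2,\qquad Y=\sum_{w\in B}(x_w-\bar x_w)^2 .
\]
The formula for the variance of a sample mean without replacement gives
$\sum_{w\in B}\bar x_w^2\le X/s$. Hence
$\sum_{w\in B}M_w(x)=sX-s\sum_{w\in B}\bar x_w^2\ge(s-1)X$, and so
\[
 L(x)\ge sY+(s-1)X,\qquad |x|^2\le X+2X/s+2Y\le\tfrac32X+2Y .
\]
The claim follows, as $s-1\ge3s/4$.

\textbf{Upper bound on $a_d$:} Let $s=\ell j$ and $\eta\in(0,1)$. Assume that
$m\ge\max\{m_0,j/\gamma,s+1\}$, where $m_0$ and $\gamma$ are given by
Lemma~\ref{lem:collinear}. We claim that
\begin{equation}\label{eq:example}
 a_d(G_{m,s})\le j-1+4\eta^2s .
\end{equation}
By~\cite[Lemma~2.4]{LNPR1}, the supremum defining $a_d$ may be restricted to
injective maps $p$. Apply Lemma~\ref{lem:collinear} to $p(A)$, and form an
$s$-subset of $A$ by taking $j$ points from each $P_i$.

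Let $w$ be a vertex whose neighborhood is this subset, and let $v_0$ be a neighbor
closest to $w$. Since $d\ge3$, there is a unit vector $\xi_w$ orthogonal to both
$e$ and $p(v_0)-p(w)$. If $v$ is a neighbor of $w$ that does not belong to the same
$P_i$ as $v_0$, then
\begin{align*}
 |\langle\xi_w,p(v)-p(w)\rangle|&=|\langle\xi_w,p(v)-p(v_0)\rangle|\\
 &\le\eta\,|p(v)-p(v_0)|\le2\eta\,|p(v)-p(w)| .
\end{align*}
Thus $\sum_{v\in N(w)}\langle\xi_w,d_{wv}\rangle^2\le j-1+4\eta^2s$. There are
$k+1$ such vertices $w$, and they are pairwise non-adjacent. The displacements that
move each of them along its vector $\xi_w$, and fix all other vertices, form a
space of dimension $k+1$. The Courant--Fischer theorem now gives
\eqref{eq:example}.

For (a), take $j=1$ and $s=\ell\ge\max\{4,2K\}$. Then take $\eta$ with
$4\eta^2s\le\eps$, and take $m$ large.

For (b), assume that $\eps\le1$, and take $\ell=\lceil4/\eps\rceil$ and
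$\eta=\sqrt\eps/4$. Let $m=Nj$, where $N$ is a large constant and $j\to\infty$. By
\eqref{eq:example}, $a_d(G_{m,s})\le\eps s/2\le\eps\,a(G_{m,s})$. Finally, the
graph has at most $m+(k+1)2^m$ vertices, so $\log|V|=O(j)=O(a(G_{m,s}))$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\subsection{The iterated logarithm}

The term $\log^*\Delta$ comes only from Lemma~\ref{lem:color}. For bipartite graphs
that lemma is not needed, and $\aloc(G)\ge Cd^2\log\Delta$ suffices. For fixed
$d\ge3$ this matches Theorem~\ref{thm:necessary}. We were not able to remove the
term in general, and we have made no attempt to optimize the absolute constants.

\begin{conjecture}
Theorem~\ref{thm:main} holds under the assumption $\aloc(G)\ge Cd^2\log\Delta$.
\end{conjecture}

\subsection{The plane}

The proof of Theorem~\ref{thm:necessary} needs a direction orthogonal to two given
vectors, so it does not apply when $d=2$.

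\begin{question}
Is there a constant $C$ such that $a_2(G)\ge a(G)/C$ for every graph with
$a(G)\ge C$?
\end{question}

\subsection{Highly connected expanders}

It would be interesting to replace $\aloc$ by vertex connectivity. A positive
answer to the following question would be a quantitative form of Vill\'anyi's
theorem. By Theorem~\ref{thm:necessary}(a), the bound on the degrees cannot be
omitted when $d\ge3$.

\begin{question}
Is there, for every $d$, a number $K$ such that every family of $K$-connected
expanders of bounded degree is a family of $d$-rigidity expanders?
\end{question}

\end{document}
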